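# Disclosing and Bidding: Equilibrium in the Buyer Signaling Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several buyers each commit to a signal about their own value. A seller observes the signals and runs a revenue-maximizing auction. Equilibria of this game were known only for special symmetric priors. We show that, for arbitrary independent bounded priors, the game is equivalent to a first-price auction with a majorization constraint on bids, and that an equilibrium exists. With identical priors the equilibrium outcome is unique and efficient, and it is described by a reflected differential equation. No regularity or smoothness is needed. With different priors, every equilibrium attains at least a fraction $1-1/e$ of first-best welfare. Buyers may be worse off than if nobody could disclose.

**JEL Classification:** D44, D82, D83

## 1 Introduction

### 1.1 Motivation and Results

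A seller designs her auction around what she knows about the bidders, and bidders often control what she knows. An advertiser chooses which data to share with an exchange. A contractor chooses how closely a procurer may audit its costs. A buyer who faces the seller alone can use this control to capture all gains from trade beyond the monopoly profit (Bergemann, Brooks and Morris, 2015). With several buyers, disclosure also becomes a way to compete. What do competing buyers reveal, and who gains?

Shen, Tang and Zeng (2019) formulated this question as the *buyer signaling game*. Each buyer commits to a signal about her own value, and the seller runs an optimal auction for the resulting posteriors. They exhibited equilibria for symmetric priors that meet additional conditions, the uniform prior among them. To our knowledge, existence for general priors and uniqueness have remained open. Two features make the game difficult. A strategy is a distribution over distributions, and payoffs are discontinuous in the posteriors.

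We solve the game for arbitrary bounded priors, which may have atoms and gaps and may be irregular.

First, a signal matters only through the joint distribution of a buyer's value and her posterior virtual value. The virtual value acts as a bid in a first-price auction, and Bayes' rule constrains these bids: for every $t$, the types with value at least $t$ must bid at least $t$ on average. Theorem 1 shows that the signaling game and this constrained auction have the same equilibrium payoffs. Theorem 2 shows that an equilibrium exists, under an explicit rule for the seller's ties.

Second, when buyers share a prior, all equilibria have the same outcome (Theorem 3). This includes equilibria in which buyers use different signals, and it holds however the seller breaks ties. The good always goes to a buyer with the highest value, so the distortions from reserve prices and ironing disappear. Bids solve the usual first-price equation, with the winning probability reduced by the shadow price of the constraint.

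Third, with different priors every equilibrium achieves at least $1-1/e$ of first-best welfare (Theorem 4). Without disclosure there is no positive guarantee. The gains need not reach the buyers: with uniform values and three or more buyers, they would be better off if disclosure were impossible.

Section 2 presents the model and Section 3 a two-value example. Section 4 establishes equivalence and existence, and Section 5 treats identical priors. Section 6 extends the analysis to several units and proves the welfare bound. Section 7 concludes. Proofs are in the appendix.

### 1.2 Related Literature

The closest paper is Shen, Tang and Zeng (2019). They observed that if all of a buyer's posteriors share one virtual value function, then her payoff is that of a first-price bidder who bids this function. We determine which bids are available under arbitrary signals, and we characterize all equilibrium outcomes.

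Tang and Zeng (2018) and Abeille et al. (2018) let buyers present *false* distributions to the seller and obtain an unconstrained first-price auction. Here beliefs must be correct, which is the source of the constraint. Yan (2026) studies cheap talk before an auction. In Alijani et al. (2022), one intermediary chooses the seller's information on behalf of all buyers. In Chen and Yang (2023), a designer chooses what the buyers learn.

Our constraint is the majorization inequality that Bergemann, Heumann and Wang (2024) derive for average inverse hazard rates in a segmented screening problem. They also construct segmentations in which each value has the same inverse hazard rate in every segment, for analytic priors and the consumer-optimal rate. We need a converse for arbitrary priors and arbitrary monotone bids. We prove it by the greedy decomposition of Bergemann, Brooks and Morris (2015), followed by a limit argument. Deng et al. (2026) use a related finite decomposition for a seller with a private cost.

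Our existence proof uses the payoff security and upper semicontinuity arguments of Reny (1999). Breaking ties by value goes back to Maskin and Riley (2000); see also Jackson et al. (2002). Chawla and Hartline (2013) rule out asymmetric equilibria in unconstrained auctions. The welfare bound adapts the deviation argument of Syrgkanis and Tardos (2013).

## 2 Model

**Payoffs.** A seller has one good, which she values at zero. There are $n$ risk-neutral buyers with independent private values $v_i\in[0,1]$. The prior $F_i$ of buyer $i$ is any Borel probability measure.

**Signals.** Before learning their values, the buyers simultaneously choose signals. As in Kamenica and Gentzkow (2011), a *signal* is a distribution $\sigma_i$ over posteriors $m\in\Delta[0,1]$ with
$$\int m\,d\sigma_i(m)=F_i .$$
Signals are realized independently, and the posteriors $(m_1,\dots,m_n)$ are public. Each buyer then learns her value.

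**The Seller's Auction.** The seller chooses a revenue-maximizing mechanism for these posteriors, subject to Bayesian incentive compatibility and interim individual rationality. An *auction rule* is a measurable selection of one such mechanism for each profile of posteriors. Given an auction rule, an *equilibrium* is a Nash equilibrium in signals.

**Virtual Values.** Let $v_m(q)=\inf\{t: m([0,t])>q\}$ be the quantile function of $m$. Let $P_m$ be the least concave function above $(1-q)v_m(q)$. The ironed *virtual value* is $\psi_m=-P_m'$. It is constant across the quantiles of any atom, so we regard it as a function of the value. Write
$$\Pi_m(c)=\max\Big\{0,\ \max_{p\in[0,1]}(p-c)\,m([p,1])\Big\}$$
for the monopoly profit at cost $c$.

The next lemma collects standard facts. Parts (a) and (b) follow from the definition of $P_m$. Part (c) is due to Myerson (1981); see Monteiro and Svaiter (2010) for distributions without densities.

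**Lemma 1 (Optimal Auctions).**

*(a) The function $\psi_m$ is non-decreasing, $\psi_m(v)\le v$, and $\mathbb E_m[(\psi_m(v)-t)\mathbf 1\{v\ge t\}]\ge0$ for all $t$.*

*(b) For every real $c$, $\mathbb E_m(\psi_m(v)-c)^+=\Pi_m(c)$.*

*(c) In every optimal auction, the allocation $x$ maximizes $\sum_i\psi_ix_i$ almost surely, and buyer $i$ pays $\mathbb E[\psi_ix_i]$ in expectation. Conversely, every maximizing allocation that depends on values only through virtual values is part of an optimal auction.*

One auction rule plays a special role. Under the *value-priority rule*, ties in virtual values are broken in favor of the largest conditional rent $\mathbb E_{m_i}[v_i-\psi_i\mid\psi_i]$. In a tie at zero, the seller counts as having rent zero. Remaining ties follow a fixed order. By Lemma 1(c), this rule is optimal for the seller.

## 3 The Binary Value Case

Suppose values are $L$ or $H>L>0$, and $L$ has prior probability $p\in(0,1)$. In a posterior that puts probability $a>0$ on $L$,
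$$\psi(H)=H,\qquad \psi(L)=L-(H-L)\frac{1-a}{a}.$$

**Virtual Values as Bids.** By Lemma 1(c), the highest non-negative virtual value wins, and a win is worth $v-\psi$ in the buyer's ex ante payoff. She therefore faces the trade-off of a first-price bidder.

**What a Signal Can Do.** Averaging over posteriors gives
$$\mathbb E\big[(v-\psi)\mathbf 1\{v=L\}\big]=(H-L)\,\mathbb E\big[(1-a)\mathbf 1\{a>0\}\big]\le (H-L)(1-p).$$
So no signal lowers the low type's average bid below her prior virtual value. Raising it is easy. If the signal reveals $H$ with probability $\theta$ and is otherwise silent, then $L-\psi(L)$ falls by the factor $1-\theta$.

**Competition.** A single buyer chooses the lowest available non-negative bid for her low type. Two identical buyers cannot share a bid below $L$, because each would reveal slightly more to win the tie. Competition pushes the bid up to $L$, and the buyers keep no surplus.

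With more values, the inequality above becomes a family of inequalities, one for each upper tail.

## 4 Equilibrium Signals

### 4.1 Which Bids Can a Signal Induce?

A *plan* for buyer $i$ is a joint distribution $\pi_i$ of $(v,b)$ with $v\sim F_i$ and $0\le b\le v$. It is *admissible* if
$$R_{\pi_i}(t)\equiv\mathbb E\big[(b-t)\mathbf 1\{v\ge t\}\big]\ge0\quad\text{for all }t\in[0,1].\tag{1}$$
Equivalently, $\mathbb E[(v-b)\mathbf 1\{v\ge t\}]\le\mathbb E(v-t)^+$. When $F_i$ has a positive density, the right side is the integral of the prior inverse hazard rate over the types above $t$. Thus (1) is a majorization constraint on bid shading.

A plan is *monotone* if it is the law of $(v(q),b(q))$, where $q$ is uniform on $[0,1)$ and $v(\cdot),b(\cdot)$ are the right-continuous quantile functions of values and bids. The *rearrangement* of a plan is the monotone plan with the same marginals. A signal *induces* the plan given by the law of $(v,\psi_m(v)^+)$.

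**Proposition 1 (Implementable Bids).** *Every signal induces an admissible plan. Every monotone admissible plan is the law of $(v,\psi_m(v))$ under some signal.*

### 4.2 The Constrained First-Price Auction

Given plans for the other buyers, let $Q_i(z)$ be the probability that none of them bids more than $z$. Define
$$u_i(\pi_i)=\mathbb E\big[(v_i-b_i)Q_i(b_i)\big].$$
This is the payoff of a first-price bidder who wins all ties. A profile of admissible plans is a *constrained equilibrium* if:

- **(C1)** each $\pi_i$ maximizes $u_i$ among admissible plans;
- **(C2)** almost surely, at most one of the highest bidders has $v_i>b_i$.

Condition (C2) ensures that all buyers can receive the payoffs $u_i$ at once.

### 4.3 Equivalence and Existence

**Theorem 1 (Equivalence).**

*(a) Under any auction rule, the plans induced by an equilibrium form a constrained equilibrium. Buyer $i$ earns $u_i(\pi_i)$ and the seller earns $\mathbb E\max_ib_i$.*

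*(b) Under the value-priority rule, the rearrangement of any constrained equilibrium is induced by an equilibrium, with the same payoffs.*

**Theorem 2 (Existence).** *For any priors $F_1,\dots,F_n$, a constrained equilibrium exists. Hence the signaling game has an equilibrium under the value-priority rule.*

**Upward Deviations.** Raising bids never violates (1). A buyer can therefore always become more aggressive, while the prior limits how far she can shade. This asymmetry drives the results below.

## 5 Symmetric Buyers

Let $n\ge2$ and $F_i=F$ for all $i$, where $F$ is not a point mass. Write $v(q)$ for its quantile function and $\underline v<\overline v$ for the endpoints of its support. Put
$$q_0=F(\{\underline v\}),\qquad q_1=F([0,\overline v)),\qquad w(q)=q^{n-1}.$$

### 5.1 Uniqueness and Efficiency

Consider a non-decreasing, right-continuous $\beta:[0,1)\to[0,1]$ with $\beta(0)=\underline v$ and $\beta\le v$, locally Lipschitz on $(0,q_1)$. We say that $\beta$ *solves the reflected equation* if there is a non-decreasing, right-continuous $\mu$ on $[0,q_1)$, with $0\le\mu<w$ on $(0,q_1)$, such that
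$$(w-\mu)\,\beta'=(v-\beta)\,w'\quad\text{a.e. on }(0,q_1),\tag{2}$$
$$R(q)\equiv\int_q^1\beta(s)\,ds-(1-q)v(q)\ge0\ \text{ for all }q,\qquad d\mu\text{ is concentrated on }\{R=0\}.\tag{3}$$

With $\mu=0$, equation (2) is the usual first-price condition. The function $\mu$ is the shadow price of shading. It rises only where the constraint binds.

**Theorem 3 (Uniqueness and Efficiency).** *The reflected equation has exactly one solution $\beta$. Under every auction rule, an equilibrium exists, and in every equilibrium:*

1. *for each buyer, $(v_i,\max\{b_i,\underline v\})$ has the law of $(v(q),\beta(q))$;*
2. *welfare equals $\mathbb E\max_iv_i$;*
3. *revenue equals $\int_0^1\beta(q)\,d(q^n)$.*

Different signals can induce the same plan, so it is the outcome that is unique.

Two steps require new arguments. The usual comparisons of bidders on an interval of bids are unavailable, because the constraint links all types. Instead, we let two buyers imitate each other's *entire* plans, which is always admissible. Also, (2)–(3) is not an initial value problem, since $R(q)$ depends on bids above $q$. We obtain uniqueness from an integral inequality.

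**Comparison with the First-Price Auction.** Let $\beta^F(q)=w(q)^{-1}\int_0^qv\,dw$ be the ordinary first-price bid. Integrating (2) gives
$$\beta(q)=\beta^F(q)+\frac1{w(q)}\int_0^q\mu\,d\beta\qquad(0<q<q_1).$$
Buyers therefore bid at least as much as in the ordinary auction.

### 5.2 Closed Forms

Suppose $v(\cdot)$ is twice continuously differentiable on $[0,1]$ with $v'>0$. Suppose also that the prior virtual value $\phi(q)=v(q)-(1-q)v'(q)$ satisfies $\phi'>0$. Define
$$\hat q=\sup\{q:\beta^F\ge\phi\text{ on }[0,q]\},\qquad \hat\mu=w-\frac{(v-\phi)w'}{\phi'}.$$

**Corollary 1 (Two Regimes).** *The equilibrium satisfies $\beta\ge\phi$ everywhere if and only if $\hat\mu$ is non-decreasing on $[\hat q,1)$. In that case $\beta=\beta^F$ below $\hat q$ and $\beta=\phi$ above $\hat q$.*

The condition fails when $\phi'$ drops sharply at some point above $\hat q$. Some types then end up with a virtual value *below* their prior one. So the majorization constraint cannot be replaced by the pointwise bound $b\ge\phi$, even for regular priors.

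### 5.3 When Does Disclosure Harm Buyers?

For the uniform prior on $[0,1]$, Corollary 1 gives $\hat q=n/(n+1)$ and
$$\beta(q)=\max\Big\{\tfrac{n-1}{n}q,\ 2q-1\Big\}.$$
Total buyer surplus is $\int(q-\beta)\,d(q^n)$ in equilibrium and $\int_{1/2}^1(1-q)\,d(q^n)$ without disclosure. These equal, respectively,
$$\frac1{n+1}\Big[1-\Big(\frac n{n+1}\Big)^n\Big]\qquad\text{and}\qquad\frac1{n+1}\Big[1-\frac{n+2}{2^{n+1}}\Big].$$

Disclosure helps the buyers when $n=2$. It hurts them for every $n\ge3$, because then $(n/(n+1))^n>1/e>(n+2)/2^{n+1}$. As $n$ grows, they keep a share $1-1/e$ of their surplus. By Theorem 3, no other equilibrium avoids this loss.

## 6 Generalization and Applications

### 6.1 Several Units

Let the seller serve any set of buyers in a downward-closed family $\mathcal A$ that contains all singletons. Lemma 1(c) continues to hold.

Write $b(A)=\sum_{i\in A}b_i$, and call $A\in\mathcal A$ *leading* if it maximizes $b(A)$. A buyer is a *candidate* if she belongs to some leading set. The definitions extend as follows.

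- $Q_i(z)$ is the probability that $i$ is a candidate when she bids $z$.
- (C2) requires that, almost surely, some leading set contains every candidate with $v_i>b_i$.
- The value-priority rule maximizes total conditional rent among the sets with maximal total virtual value.

**Proposition 2 (General Constraints).** *Theorems 1 and 2 hold for every such $\mathcal A$, with revenue $\mathbb E\max_Ab(A)$.*

### 6.2 Welfare with Asymmetric Buyers

**Theorem 4 (Welfare Guarantee).** *Let $\mathcal A$ be a matroid, such as the sale of one or several identical units. For any priors and any auction rule, every equilibrium attains at least $1-1/e$ of first-best welfare. Even for one good, no guarantee above $1-1/(2e)$ is possible.*

Ordinary first-price auctions with independent values guarantee $1-1/e^2\approx0.865$ (Jin and Lu, 2023). Since $1-1/(2e)\approx0.816$, the constraint on bids strictly worsens the worst case.

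## 7 Conclusion

Buyers who control the seller's information turn her optimal auction into a first-price auction with a limit on shading. An equilibrium exists for all bounded independent priors. With a common prior, its outcome is unique and efficient.

Two questions remain for asymmetric priors. We do not know whether the equilibrium outcome is unique. We also do not know where the exact welfare guarantee lies between $1-1/e$ and $1-1/(2e)$.

## Appendix

We prove Theorems 1 and 2 for a general $\mathcal A$, which also proves Proposition 2. Let
$$\tau_i=\max_{A\not\ni i}b(A)-\max_{A\ni i}b(A\setminus\{i\}).$$
This is a non-negative continuous function of $b_{-i}$. Buyer $i$ is a candidate if and only if $b_i\ge\tau_i$, and she is in every leading set if $b_i>\tau_i$. Thus $Q_i(z)=\Pr(\tau_i\le z)$. A set with maximal total virtual value contains no buyer with $\psi_i<0$, and it is leading for $b=\psi^+$. We write $V_i$ for the supremum of $u_i$ over admissible plans.

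We use the Hardy–Littlewood inequality in the following form. For bounded non-decreasing $f$ and $y$, rearrangement weakly raises $\mathbb E[f(v)y(b)]$. Equality holds only if $f(v)$ and $y(b)$ were already comonotone. In particular, rearrangement preserves admissibility and weakly raises $u_i$.

For a monotone plan, (1) is equivalent to
$$\int_q^1b(s)\,ds\ge(1-q)v(q)\quad\text{for all }q.\tag{A.1}$$
To see this, put $q_t=F([0,t))$, so that $R_\pi(t)=\int_{q_t}^1(b-t)$. Since $t\le v(q_t)$ when $q_t<1$, (A.1) implies (1). Conversely, take $t=v(q)$ in (1) and note that $b\le t$ on $[q_t,q]$.

### Proof of Proposition 1

The first claim follows by averaging Lemma 1(a) over posteriors.

For the second, let $T$ be the set of monotone laws on $\{0\le b\le v\le1\}$ such that $\mathbb E(b-c)^+=\Pi_m(c)$ for all real $c$, where $m$ is the marginal of $v$. For a law in $T$, Lemma 1(b) shows that $b$ and $\psi_m(v)$ have the same distribution. Both are comonotone with $v$, so $b=\psi_m(v)$ almost surely. It therefore suffices to write the given plan as a mixture of elements of $T$.

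Monotonicity is preserved under weak limits. Also, $\Pi_m(c)$ is weakly continuous in $m$: if two distributions are within Lévy distance $\varepsilon$, lowering the price by $\varepsilon$ shows that their profits differ by $O(\varepsilon)$. Hence $T$ is compact, and so is the set of its mixtures. It is enough to treat finitely supported plans and then approximate.

*Finite plans.* Go through the values in the support in increasing order, and select one support point $(v_j,b_j)$ at each. Stop at the first point $(v_J,b_J)$ with $b_J=v_J$. Such a point exists, because (1) forces $b=v$ at the highest value. Define masses
$$z_J=1,\qquad z_j=\frac{v_{j+1}-v_j}{v_j-b_j}\sum_{l>j}z_l .$$
Downward induction gives
$$\sum_{l\ge j}z_l(b_l-v_j)=0\quad\text{for every }j.\tag{A.2}$$
Since the $b_l$ are non-decreasing, (A.2) implies
$$\max\Big\{0,\ \max_j(v_j-c)\sum_{l\ge j}z_l\Big\}=\sum_lz_l(b_l-c)^+ .$$
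So $z$, once normalized, belongs to $T$.

Subtract from the plan the largest multiple of $z$ that leaves non-negative masses. By (A.2), this does not change $R_\pi(t)$ at any value $t$ in the support. For a finite plan these constraints imply all the others. The remainder is thus monotone and admissible, and it has a smaller support. Induction completes the decomposition.

*Approximation.* Divide $[0,1)$ into $K$ equal cells, with left endpoints $s_1<\dots<s_K$. Let $b_j$ be the average of $b(\cdot)$ on cell $j$, and let $v_j=\max\{v(s_j),b_j\}$. Both sequences are non-decreasing, and $b_j\le v_j$.

Moreover, $\sum_{l\ge j}(b_l-v_j)\ge0$. This follows from (A.1) if $v_j=v(s_j)$, and from monotonicity if $v_j=b_j$. The uniform law on these $K$ points is therefore monotone and satisfies (1). It converges weakly to the given plan as $K\to\infty$. ∎

**Lemma A.1 (Properties of Constrained Equilibria).** *Let $\pi$ be a constrained equilibrium.*

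*(a) Its rearrangement $\hat\pi$ is a constrained equilibrium with the same payoffs, and $v_i$ and $Q_i(b_i)$ are comonotone under $\pi_i$.*

*(b) For $\pi_i$-almost every $(v,b)$,*
$$(v-b)Q_i(b)\ge(v-z)Q_i(z)\quad\text{for all }z\in[b,v].\tag{A.3}$$

*Proof.* (a) Let $\rho_i(b_i)=\mathbb E[v_i-b_i\mid b_i]$. Conditional on the bids, values are independent. So (C2) implies:

$(\ast)$ Almost surely, some leading set contains every candidate with $\rho_i(b_i)>0$.

Select a leading set that maximizes $\sum\rho_i(b_i)$, with a fixed order for ties. Let $y_i(z)$ be the probability that $i$ is selected when she bids $z$. Then $\Pr(\tau_i<z)\le y_i(z)\le Q_i(z)$, so $y_i$ is non-decreasing. Rearrangement leaves bid distributions unchanged. Using $(\ast)$ for the first equality,
$$V_i=\mathbb E_{\pi_i}[(v-b)y_i(b)]\le\mathbb E_{\hat\pi_i}[(v-b)y_i(b)]\le u_i(\hat\pi_i)\le V_i .$$
All of these are therefore equalities. This gives (C1) and (C2) for $\hat\pi$. Comonotonicity follows from $u_i(\pi_i)=u_i(\hat\pi_i)$.

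(b) Raising bids preserves admissibility. Hence (A.3) holds almost surely for each rational $z$. Right-continuity of $Q_i$ extends it to all $z$. ∎

### Proof of Theorem 1

By Lemma 1(c), any profile of signals gives buyer $i$ the payoff
$$U_i=\mathbb E[(v_i-b_i)x_i]\le u_i(\pi_i)\le V_i,\tag{A.4}$$
because only candidates win. The same lemma gives the formula for revenue.

(a) Take any admissible plan $\pi_i'$, which we may assume monotone. Replace its bid $b$ by $\min\{b+\varepsilon,v\}$. The new plan is monotone and admissible, so by Proposition 1 some signal induces it. Under this signal, buyer $i$ wins whenever $v>b\ge\tau_i$. She thus earns at least $u_i(\pi_i')-\varepsilon$.

In equilibrium, therefore, $U_i\ge V_i$, and both inequalities in (A.4) are equalities. The second equality is (C1). The first says that every candidate with $v_i>b_i$ wins almost surely, which gives (C2).

(b) By Lemma A.1 we may take $\pi$ monotone. Use the signals of Proposition 1, and let $\bar r_i=\mathbb E[v_i-b_i\mid m_i,b_i]$. Almost surely, $v_i>b_i$ implies $\bar r_i>0$, and $\bar r_i>0$ implies $\rho_i(b_i)>0$.

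By $(\ast)$, some leading set contains all candidates with $\bar r_i>0$. The value-priority rule selects such a set. Hence $U_i=u_i(\pi_i)=V_i$. By (A.4), no deviation earns more. ∎

### Proof of Theorem 2

The admissible plans of buyer $i$ form a non-empty convex set. This set is weakly compact. Indeed, the marginal of $v$ is fixed, so $\mathbb E[f(v)b]$ is continuous in the plan for every bounded measurable $f$.

Consider the smoothed game in which a set $A$ is served with probability proportional to $e^{Kb(A)}$, and winners pay their bids. Payoffs are continuous, and affine in a buyer's own plan. By Glicksberg (1952), there is an equilibrium $\pi^K$, with payoffs $U_i^K$. Pass to a subsequence with $\pi^K\to\pi$, and define $u_i$ and $V_i$ with respect to $\pi_{-i}$.

*Lower bound.* Fix an admissible $\pi_i'$, and raise its bid to $\min\{b+\varepsilon,v\}$. In the smoothed game this earns at least
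$$\big(1-|\mathcal A|e^{-K\varepsilon/2}\big)\,\mathbb E\big[(v-b-\varepsilon)^+\mathbf 1\{b+\varepsilon/2>\tau_i\}\big],$$
where the other buyers follow $\pi^K_{-i}$. The integrand is lower semicontinuous. So $\liminf U_i^K\ge u_i(\pi_i')-\varepsilon$, and hence $\liminf U_i^K\ge V_i$.

*Upper bound.* For $\eta\ge0$, let $\Phi_\eta$ be the largest value of $\sum_{i\in A}(v_i-b_i)$ over sets $A$ whose total bid is within $\eta$ of the maximum. This function is upper semicontinuous. All other sets together are served with probability at most $|\mathcal A|e^{-K\eta}$. Thus $\limsup\sum_iU_i^K\le\mathbb E_\pi\Phi_\eta$ for each $\eta>0$.

Letting $\eta\downarrow0$ and combining the bounds,
$$\sum_iV_i\le\mathbb E_\pi\Phi_0\le\mathbb E_\pi\sum_i(v_i-b_i)\mathbf 1\{b_i\ge\tau_i\}=\sum_iu_i(\pi_i)\le\sum_iV_i .$$
Equality in the last inequality is (C1). Equality in the second is (C2). Theorem 1(b) then gives an equilibrium in signals. ∎

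**Lemma A.2 (Multipliers).** *Let $\pi$ maximize $u(\pi)=\mathbb E[(v-b)Q(b)]$ among admissible plans, where $Q$ is a distribution function. There is a measure $\lambda$ on $[0,1]$, concentrated on $\{R_\pi=0\}$, such that for $\pi$-almost every $(v,b)$,*
$$b\in\arg\max_{0\le z\le v}\ (v-z)\big(Q(z)-\lambda([0,v])\big).$$

*Proof.* Let $\pi'$ range over all plans, admissible or not, and let $\lambda$ range over measures of mass at most one. Put
$$\mathcal L(\pi',\lambda)=u(\pi')+\int R_{\pi'}\,d\lambda .$$
Both domains are compact and convex, and $\mathcal L$ is affine in each argument. It is upper semicontinuous in $\pi'$. It is lower semicontinuous in $\lambda$, because $R_{\pi'}$ is left-continuous and can only jump upward.

We have $\min_\lambda\mathcal L(\pi',\lambda)=u(\pi')-d$, where $d=\sup_t(-R_{\pi'}(t))^+$. We claim that this is at most $u(\pi)$.

If $\mathbb E(v-b)\le d$, then $u(\pi')-d\le0$ and the claim holds. Otherwise, replace $b$ by $v$ for all types above some $t_0$, and for a fraction of the types at $t_0$, so that $\mathbb E(v-b)$ falls by exactly $d$. This raises $R_{\pi'}(t)$ by $d$ for $t\le t_0$ and makes it non-negative for $t>t_0$. The new plan is admissible, and its payoff is at least $u(\pi')-d$. This proves the claim.

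By the minimax theorem (Sion, 1958), some $\lambda$ satisfies $\mathcal L(\pi',\lambda)\le u(\pi)$ for all $\pi'$. Taking $\pi'=\pi$ shows that $\int R_\pi\,d\lambda=0$, and hence that $\pi$ maximizes $\mathcal L(\cdot,\lambda)$. Up to a constant, $\mathcal L(\pi',\lambda)=\mathbb E[(v-b)(Q(b)-\lambda([0,v]))]$. Pointwise optimality follows. ∎

### Proof of Theorem 3

Take any constrained equilibrium and rearrange it. Let $b_i(q)$ be the bid quantile functions and $G_i$ the bid distribution functions.

**Step 1: Buyers bid alike above the lowest value.** Consider buyers 1 and 2. Let $H=\prod_{j\ge3}G_j$ and
$$p_i(q)=(v(q)-b_i(q))\,H(b_i(q)).$$
Buyer 1 may adopt the plan of buyer 2. This earns $\int p_2(q)G_2(b_2(q))\,dq\ge\int qp_2(q)\,dq$. The same holds with the roles reversed, so
$$u_1+u_2\ge\iint_{q'<q}\big[p_1(q)+p_2(q)\big].\tag{A.5}$$
On the other hand, $u_1+u_2=\iint_{q'<q}(B_{12}+B_{21})$, where
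$$B_{12}(q,q')=p_1(q)\mathbf 1\{b_1(q)\ge b_2(q')\}+p_2(q')\mathbf 1\{b_2(q')\ge b_1(q)\}$$
and $B_{21}$ is defined symmetrically. We show that $B_{12}\le p_1(q)$ for almost every $q'<q$.

- If $b_1(q)>b_2(q')$, there is equality.
- If $b_1(q)=b_2(q')$, then $p_2(q')\le p_1(q)$. By (C2), the two cannot both be positive. So $p_2(q')=0$, and again there is equality.
- If $b_1(q)<z\equiv b_2(q')$, then $z\le v(q')\le v(q)$, and almost everywhere $G_2(b_1(q))<q'\le G_2(z)$. By (A.3),
$$p_2(q')\le(v(q)-z)H(z)\le p_1(q)\,\frac{G_2(b_1(q))}{G_2(z)}\le p_1(q).$$

In the third case the last inequality is strict when $q>q_0$. Indeed, choose $z'$ strictly between $\max\{\underline v,b_1(q)\}$ and $v(q)$. Since bids never exceed values, $Q_1(z')>0$. Then (A.3) gives $p_1(q)>0$.

Comparing with (A.5), the third case has measure zero on $\{q>q_0\}$. Hence $b_1(q)\ge b_2(q-)$ for almost every $q>q_0$, and conversely. By right-continuity, all buyers have the same bid function on $[q_0,1)$.

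**Step 2: The lowest bids.** Let $\ell=\max_ib_i(0)\le\underline v$. Suppose $\ell<\underline v$, and pick $z\in(\ell,\underline v)$. By (A.3), almost every bid $b<z$ of buyer $i$ satisfies $Q_i(b)\ge(\underline v-z)Q_i(z)>0$. Right-continuity gives $Q_i(b_i(0))>0$ for every $i$. Then every buyer has an atom at $\ell$, which contradicts (C2).

So some buyer always bids at least $\underline v$. By Step 1, all bids on $[q_0,1)$ are at least $\underline v$. Any bid below $\underline v$ is made by a type with value $\underline v$ and never wins.

Raise all such bids to $\underline v$. This preserves admissibility, payoffs and (C2), and it makes no deviation more profitable. We obtain a symmetric constrained equilibrium, with a bid function $\beta$ such that $\beta(0)=\underline v$. Write $Q$ for the common function $Q_i$.

**Step 3: The function $\beta$ solves the reflected equation.** By (A.1), $R\ge0$. This implies $\beta(1-)=\overline v$, and $\beta=\overline v$ on $[q_1,1)$. Since $R$ is lower semicontinuous, $Z=\{R=0\}$ is closed in $[0,1)$.

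Take $\lambda$ from Lemma A.2, and put $\mu(q)=\lambda([0,v(q)])$. The measure $d\mu$ on $[0,1)$ is the image of $\lambda$ under $t\mapsto q_t$. Since $0\le R(q_t)\le R_\pi(t)$, it is concentrated on $Z$.

Let $r=v-\beta$ and $k=w-\mu$. Always $Q(\beta(s))\ge w(s)$. Equality holds if $r(s)>0$, since otherwise $\beta$ would be constant on an interval where $r>0$, contrary to (C2). Lemma A.2 and right-continuity now give, for every $s$,
$$r(s)k(s)\ge(v(s)-z)\big(Q(z)-\mu(s)\big)\quad\text{for all }z\in[0,v(s)].\tag{A.6}$$

Let $t\in Z$ with $t<q_1$. Then $r(t)>0$, because otherwise $\beta\ge v(t)$ on $[t,1)$ and $\beta(1-)>v(t)$ would give $R(t)>0$. Taking $z=v(t)$ in (A.6) gives $k(t)\ge0$. Taking $z=\beta(s)<v(t)$, with $s$ slightly above $t$, then gives $k(t)>0$.

For any $q\in(0,q_1)$, either $\mu(q)=0$ or $\mu(q)=\mu(t)$ with $t=\max(Z\cap[0,q])$. In both cases $k(q)>0$. Being lower semicontinuous, $k$ is bounded away from zero on compact subsets of $(0,q_1)$.

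For $s<q$ in $(0,q_1)$, write $\Delta\beta=\beta(q)-\beta(s)$ and $\Delta w=w(q)-w(s)$. Applying (A.6) at $q$ with $z=\beta(s)$ gives
$$\Delta\beta\,(k(q)-\Delta w)\le r(q)\,\Delta w .$$
So $\beta$ is locally Lipschitz, and $k\beta'\le rw'$ wherever $\beta'$ exists. If $r(s)>0$ and $q$ is close to $s$, applying (A.6) at $s$ with $z=\beta(q)$ gives
$$\Delta\beta\,(k(s)+\Delta w)\ge r(s)\,\Delta w .$$
So $k\beta'\ge rw'$, which is trivially true where $r=0$. This proves (2).

**Step 4: There is at most one solution.** For any solution and any $q\in(0,q_1)$,
$$v(q)>\underline v\ \Longrightarrow\ r(q)>0.\tag{A.7}$$
Indeed, if $r(q)=0$, then (2) gives $\beta(q)-\beta(s)\le\int_s^q(\beta(q)-\beta)\,w'/k$ for $s<q$. By Gronwall's inequality, $\beta$ is constant on $(0,q]$. Hence $v(q)=\beta(q)=\underline v$.

Let $(\beta,\mu)$ and $(\tilde\beta,\tilde\mu)$ be two solutions. Put
$$\delta=\beta-\tilde\beta,\qquad\nu=\mu-\tilde\mu,\qquad D(q)=\int_q^1\delta=R(q)-\tilde R(q),$$
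with $\nu(0-)=0$. By (3), both solutions equal $\overline v$ on $[q_1,1)$, so $D(q_1)=0$. Subtracting the two versions of (2) gives
$$\tilde k\,\delta'+w'\delta=\nu\beta'.\tag{A.8}$$
Where $D>0$ we have $R>0$, so $d\mu=0$. Where $D<0$ we have $d\tilde\mu=0$. Hence
$$D\,d\nu\le0.\tag{A.9}$$

*Claim: if $q<q_1$, $\delta(q)\ge0$ and $\nu(q-)\ge0$, then $D(q)\ge0$.*

Suppose $D(q)<0$, and let $q'\le q_1$ be the next zero of $D$. By (A.9), $\nu\ge0$ on $[q,q')$. By (A.8), $\delta'>0$ almost everywhere on the part of this interval where $\delta<0$. So $\delta$ stays non-negative, and $D(q')\le D(q)<0$. This contradiction proves the claim.

Applying the claim at $q=0$, in both orders of the two solutions, gives $D(0)=0$.

Let $q^*\le q_1$ be the largest point such that $\delta=0$ on $[0,q^*)$, and suppose $q^*<q_1$. Then $\delta(q^*)=D(q^*)=0$. Clearly $q^*\ge q_0$.

If $v(q_0)=\underline v$, then $R$ and $\tilde R$ are positive on $[0,q_0]$, and hence slightly beyond. There $\nu=0$, so (A.8) gives $\delta=0$ and $q^*>q_0$. If instead $v(q_0)>\underline v$, then $q_0>0$. In either case $q^*>0$ and $v(q^*)>\underline v$.

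By (A.7), the function
$$a=\frac{k\tilde k}{r\,w'}$$
is positive, right-continuous and of bounded variation on a right neighborhood of $q^*$. Choose $\varepsilon>0$ so that its variation on $(q^*,q^*+\varepsilon]$ is less than $a(q^*)/2$. Do the same for its counterpart with the two solutions exchanged.

Let $|\delta|$ attain its maximum $M>0$ over $[q^*,q^*+\varepsilon]$ at $q$. Exchanging the solutions if necessary, $\delta(q)=M$. If $\nu(q-)<0$, then (A.8) makes $\delta$ strictly decreasing just left of $q$, which is impossible. So $\nu(q-)\ge0$, and the claim gives $D(q)\ge0$. Integration by parts and (A.9) yield
$$\int_{q^*}^q\nu\delta=-\nu(q-)D(q)+\int_{(q^*,q)}D\,d\nu\le0 .$$

On the other hand, multiplying (A.8) by $\delta/\beta'$ and using $\beta'=rw'/k$ gives $\nu\delta\ge a\delta\delta'$ almost everywhere. Therefore
$$\int_{q^*}^q\nu\delta\ \ge\ \frac{a(q-)M^2}{2}-\int_{(q^*,q)}\frac{\delta^2}{2}\,da\ \ge\ \frac{M^2}{2}\Big(a(q^*)-2\operatorname{Var}_{(q^*,q^*+\varepsilon]}a\Big)>0 .$$
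This contradiction shows that $\beta=\tilde\beta$.

**Step 5: Conclusion.** Theorem 2 and Steps 1–4 show that exactly one solution exists.

By (2) and (A.7), $\beta$ is strictly increasing on $(q_0,q_1)$, with values in $(\underline v,\overline v)$. It equals $v$ on $[0,q_0)$ and on $[q_1,1)$. Types with positive rent therefore almost surely make positive bids and do not tie. The signals that implement $\beta$ thus give each buyer $V_i$ under every auction rule. By (A.4), they form an equilibrium.

Now take any equilibrium. By Theorem 1(a) and the steps above, $\max\{b_i,\underline v\}$ has quantile function $\beta$, and the highest bid is at least $\underline v$. For almost every pair of independent draws, a strictly larger $\max\{b_i,\underline v\}$ implies a strictly larger $Q_i(b_i)$. Lemma A.1(a) therefore makes $v_i$ and $\max\{b_i,\underline v\}$ comonotone. This proves part 1, and part 3 follows.

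Finally, a highest bidder has a highest value. The good can go unsold only if all bids are zero, in which case all values are zero almost surely. This proves part 2. ∎

### Proof of Corollary 1

Here $R(q)=\int_q^1(\beta-\phi)$. Also $0<\hat q<1$, because $\phi(0)<\beta^F(0+)$ and $\phi(1)>\beta^F(1)$.

Suppose $\hat\mu$ is non-decreasing on $[\hat q,1)$. At $\hat q$ we have $\phi=\beta^F$ and $\phi'\ge(\beta^F)'=(v-\phi)w'/w$, so $\hat\mu(\hat q)\ge0$. The stated $\beta$ then satisfies (2) and (3), with $\mu=0$ below $\hat q$ and $\mu=\hat\mu$ above. By Theorem 3 it is the equilibrium.

Conversely, suppose $\beta\ge\phi$. Then $R$ is non-increasing, so it is positive below some $t$ and zero above $t$. Below $t$ we have $\mu=0$ and $\beta^F=\beta\ge\phi$, so $t\le\hat q$. Above $t$ we have $\beta=\phi$, so (2) gives $\mu=\hat\mu$. Hence $\hat\mu$ is non-decreasing on $[\hat q,1)$. ∎

### Proof of Theorem 4

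Let $c=1-1/e$. For almost every type $(v,b)$ of buyer $i$, put $u=(v-b)Q_i(b)$. By (A.3), $Q_i(z)\le u/(v-z)$ for $z\in[b,v)$. If $b<cv$, then
$$\mathbb E\big(cv-\max\{b,\tau_i\}\big)^+=\int_b^{cv}Q_i(z)\,dz\le u\int_0^{cv}\frac{dz}{v-z}=u .$$
If $b\ge cv$, the left side is zero. Let $A^*$ be a basis with maximal total value. Summing over buyers gives
$$\sum_iU_i\ge\mathbb E\sum_{i\in A^*}\big(cv_i-\max\{b_i,\tau_i\}\big).$$

Let $A$ be a leading basis. By the exchange theorem of Brualdi (1969), there is a bijection $g:A^*\to A$, equal to the identity on $A^*\cap A$, such that each $A-g(i)+i$ is a basis. It follows that $\max\{b_i,\tau_i\}\le b_{g(i)}$ for all $i\in A^*$. Hence $\sum_iU_i+\mathbb E\,b(A)\ge c\,\mathbb E\sum_{i\in A^*}v_i$. By Theorem 1(a), the left side is equilibrium welfare.

For the upper bound, consider one good and the following priors, which can be rescaled to $[0,1]$.

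- Buyer 0 has value $1/\varepsilon$ with probability $\varepsilon$, and value $1$ otherwise.
- For $j=1,\dots,N$, put $a_j=cj/N$, with $a_0=0$. Buyer $j$ has value $0$ with probability $(1-a_j)/(1-a_{j-1})$, and value $a_j$ otherwise.

Admissibility forces buyers $j\ge1$ to bid their values. So $Q_0(a_j)=e^{-1}/(1-a_j)$, and $(1-z)Q_0(z)\le1/e$ on $[0,1]$, with equality at $z=0$.

Let buyer 0 bid $1/\varepsilon$ when her value is high and $0$ otherwise. This plan is admissible and optimal, and (C2) holds. By Theorem 1(b), an equilibrium induces it.

Its welfare is $1+(1-\varepsilon)\big(1/e+\mathbb E\max_{j\ge1}v_j\big)$, while first-best welfare is $2-\varepsilon$. As $N\to\infty$,
$$\mathbb E\max_{j\ge1}v_j\to\int_0^c\Big(1-\frac{e^{-1}}{1-z}\Big)dz=1-\frac2e .$$
Letting $\varepsilon\to0$, the ratio tends to $1-1/(2e)$. ∎
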